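\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BD}{\boldsymbol{D}}
\newcommand{\BX}{\boldsymbol{X}}
\newcommand{\EX}{\mathcal X}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\ttimes}{\times\dots\times}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the cross theorem for $(N,k)$--crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32D15}
\keywords{separately holomorphic function, $(N,k)$--cross, relative extremal function}

\begin{abstract}
We give a short proof of the Jarnicki--Pflug extension theorem for $(N,k)$--crosses, based on
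a gluing lemma for plurisubharmonic functions.
\end{abstract}

\maketitle

\section{Introduction. Main result}

For a subset $A$ of a complex manifold $M$ let
$$
h_{A,M}:=\sup\{u\in\PSH(M): u\leq1,\ u|_A\leq0\},
$$
and let $h^\ast_{A,M}$ be its upper semicontinuous regularization, the \textit{relative extremal
function}. The functions $u$ in the supremum will be called \textit{competitors}; we count the
constant $-\infty$ as plurisubharmonic. A set $A\neq\varnothing$ is \textit{locally pluriregular}
if $h^\ast_{A\cap U,U}(a)=0$ for every $a\in A$ and every open $U\ni a$.

Our data are connected Riemann domains $D_j$ over $\CC^{n_j}$ and locally pluriregular sets
$A_j\subset D_j$, $j=1,\dots,N$, where $N\geq1$. Write
\begin{gather*}
\BA:=A_1\ttimes A_N,\qquad \BD:=D_1\ttimes D_N,\\
h_j:=h^\ast_{A_j,D_j},\qquad h(z):=h_1(z_1)+\dots+h_N(z_N),\quad z\in\BD.
\end{gather*}
For $\alpha\in\{0,1\}^N$ let $\EX_\alpha$ be the product whose $j$-th factor is $A_j$ if
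$\alpha_j=0$ and $D_j$ if $\alpha_j=1$. For $k\in\{1,\dots,N\}$ the \textit{$(N,k)$--cross} and its
\textit{hull} are
$$
\BX_{N,k}:=\bigcup_{|\alpha|=k}\EX_\alpha,\qquad \wh\BX_{N,k}:=\{z\in\BD: h(z)<k\}.
$$
We also set $\BX_{N,0}=\wh\BX_{N,0}:=\BA$. A \textit{slice} of $\BX_{N,k}$ is a product
$S_1\ttimes S_N$ in which $S_j=D_j$ for exactly $k$ indices, while each remaining $S_j$ is a
single point of $A_j$. A function $f:\BX_{N,k}\to\CC$ is \textit{separately holomorphic},
$f\in\CO_s(\BX_{N,k})$, if it is holomorphic on every slice.

We take as known the \textit{classical cross theorem}, and we need it only for two factors, that
is, for $\BX_{2,1}=(A_1\times D_2)\cup(D_1\times A_2)$. It goes back to \cite{Sic1969} and
\cite{Zah1976}; see also \cite{AleZer2001}.

\begin{Theorem}[{\cite[Theorem 5.4.1]{JarPfl2011}, \cite[Theorem A]{Ngu2005}}]\label{ThmClassical}
Every function in $\CO_s(\BX_{2,1})$ is the restriction of a function holomorphic on
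$\wh\BX_{2,1}$.
\end{Theorem}

Denote by $\varphi_j:D_j\to\wt D_j$ the envelope of holomorphy of $D_j$ and put
$\varphi:=\varphi_1\ttimes\varphi_N$. The maps $\varphi_j$ are local biholomorphisms, so the sets
$\wt A_j:=\varphi_j(A_j)$ are again locally pluriregular. The symbols $\wt\BA$, $\wt\BX_{N,k}$,
$\wh{\wt\BX}_{N,k}$ refer to the data $(\wt A_j,\wt D_j)_{j=1}^N$. Our purpose is to give a simpler
proof of the following theorem of Jarnicki and Pflug.

\begin{Theorem}[\cite{JarPfl2010}]\label{ThmMain}
Let $1\leq k\leq N$ and $f\in\CO_s(\BX_{N,k})$. Then there is a unique
$\wh f\in\CO(\wh{\wt\BX}_{N,k})$ with $\wh f\circ\varphi=f$ on $\BX_{N,k}$. It satisfies
$\sup_{\wh{\wt\BX}_{N,k}}|\wh f|=\sup_{\BX_{N,k}}|f|$.
\end{Theorem}

Two lemmas lead from Theorem \ref{ThmClassical} to Theorem \ref{ThmMain}. The first one allows us
to modify a plurisubharmonic function between two of its levels.

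\begin{Lemma}\label{LemGlue}
Let $M$ be a complex manifold, $p\in\PSH(M)$, $p\geq0$, and let $0\leq r<s$, $\eps>0$. Suppose that
$u\in\PSH(\{p<s\})$ satisfies
$$
u\leq s-\eps\ \text{ on }\{p<s\},\qquad u\leq r-\eps\ \text{ on }\{p<r\}.
$$
Then the following function is plurisubharmonic on $M$:
$$
v:=\begin{cases}\max\{p,u\} & \text{on }\{r\leq p<s\},\\ p & \text{elsewhere.}\end{cases}
$$
\end{Lemma}

\begin{Lemma}\label{LemFormula}
For $1\leq k\leq N$ the open set $\wh\BX_{N,k}$ is connected, and
$$
h^\ast_{\wh\BX_{N,k-1},\wh\BX_{N,k}}=\max\{0,h-k+1\}\quad\text{on }\wh\BX_{N,k}.
$$
\end{Lemma}

For domains of holomorphy and $k\geq2$ this formula is due to Jarnicki and Pflug (the case $k=1$ is
older), and it is the main difficulty in \cite{JarPfl2010}. They first prove an ``annulus formula''
in each factor. This takes seven steps of reduction and approximation, which rely on hyperconvex
exhaustions, the domination principle for the Monge--Amp\`ere operator, and an estimate of
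B{\l}ocki. They then combine the factors by means of the product property of relative extremal
functions and a choice of $2N$ auxiliary levels. Lewandowski \cite{Lew2014} carried the same scheme
over to Stein manifolds.

None of these tools appears below. We apply Lemma \ref{LemGlue} once, to the sum $h$. This turns a
competitor on $\wh\BX_{N,k}$ into a function on the whole product $\BD$, where it can be estimated
one variable at a time from the definition of $h_j$. No pseudoconvexity is involved, so the argument
also settles the question raised in \cite{JarPfl2010} of whether the two formulas hold on arbitrary
Riemann domains (see Remark \ref{RemAnnulus} for the annulus formula).

The induction and the passage to envelopes in \S\,\ref{SecMain} are those of \cite{JarPfl2010}, in
shortened form. In Lemma \ref{LemGlue}, gluing at the upper level $s$ is a standard device
(cf.~\cite[\S\,3]{JarPfl2010}, \cite[Proposition 3.5]{Ngu2005}). The simplification comes from
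gluing at the lower level $r$ as well, although $p$ may be discontinuous. Gluing of this kind is
familiar in fine potential theory (cf.~\cite[\S\,2]{ElMWie2006}); our proof needs only local
smoothing.

\section{Elementary properties of $(N,k)$--crosses}

We write $z=(z',z_N)$. The symbols $\BA'$, $h'$, $\BX_{N-1,k}$, $\wh\BX_{N-1,k}$ refer to the first
$N-1$ pairs $(A_j,D_j)$.

\begin{Remark}\label{RemBasic}
\begin{enumerate}[(a)]
\item\label{Ra}
The function $h_j$ is plurisubharmonic, takes values in $[0,1]$, and vanishes on $A_j$. By the
maximum principle, $h_j<1$. Hence $h\leq|\alpha|$ on $\EX_\alpha$, with strict inequality if
$\alpha\neq0$. In particular, $\EX_\alpha\subset\BX_{N,k}\subset\wh\BX_{N,k}$ whenever
$|\alpha|\leq k$, and $\BX_{N,N}=\wh\BX_{N,N}=\BD$.

\item\label{Rb}
\textit{If $v\in\PSH(\BD)$ and $v\leq|\alpha|$ on $\EX_\alpha$ for all $\alpha\in\{0,1\}^N$, then
$v\leq h$.}

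For $N=1$ this follows from the definition of $h_1$. For $N\geq2$, apply the statement for $N-1$
factors to $v(\cdot,z_N)-1$ when $z_N\in D_N$, and to $v(\cdot,z_N)$ when $z_N\in A_N$. It shows that,
for each fixed $z'$, the function $v(z',\cdot)-h'(z')$ is at most $1$ on $D_N$ and at most $0$ on
$A_N$. So it is at most $h_N$.

\item\label{Rc}
\textit{The set $\BA$ is locally pluriregular.}

Let $U=U_1\ttimes U_N$ be a connected open neighborhood of $a\in\BA$. By (\ref{Rb}) for the pairs
$(A_j\cap U_j,U_j)$, every competitor for $h_{\BA\cap U,U}$ is at most
$\sum_jh^\ast_{A_j\cap U_j,U_j}(z_j)$. This sum is upper semicontinuous and vanishes at $a$.

\item\label{Rd}
\textit{A function $g$ holomorphic on a connected open neighborhood of $\BA$ and vanishing on $\BA$
is identically zero.}

Otherwise, take an open set $U$ that meets $\BA$ and on which $|g|\leq1$. The competitors
$1+\delta\log|g|$, $\delta>0$, give $h^\ast_{\BA\cap U,U}\equiv1$, contrary to (\ref{Rc}).
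\end{enumerate}
\end{Remark}

\section{Proof of Lemma \ref{LemGlue}}

Step 1. Continuous $p$.

The hypotheses give $u<p$ on $\{r-\eps<p<r\}$ and on $\{s-\eps<p<s\}$. Therefore
$$
v=\max\{p,u\}\ \text{ on }\{r-\eps<p<s\},\qquad v=p\ \text{ on }\{p<r\}\cup\{p>s-\eps\}.
$$
These two sets are open and cover $M$, so $v\in\PSH(M)$.

\medskip

Step 2. Arbitrary $p$.

The assertion is local. On a small coordinate ball $U$, convolution gives continuous functions
$p_\nu\in\PSH(U)$ with $p_\nu\searrow p$. Since $\{p_\nu<t\}\subset\{p<t\}$ for every $t$, the
hypotheses hold on $U$ with $p_\nu$ in place of $p$. By Step 1, the corresponding functions $v_\nu$
are plurisubharmonic on $U$.

Fix $z\in U$, and for $t\geq p(z)$ put
$$
\Phi(t):=\begin{cases}\max\{t,u(z)\} & \text{if } r\leq t<s,\\ t & \text{otherwise.}\end{cases}
$$
If the first case occurs, then $p(z)<s$, so $u(z)$ is defined and $u(z)<s$. Hence $\Phi$ is
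nondecreasing and right-continuous, and
$$
v_\nu(z)=\Phi(p_\nu(z))\searrow\Phi(p(z))=v(z).
$$
As a decreasing limit of plurisubharmonic functions, $v$ is plurisubharmonic on $U$. \qed

\section{Proof of Lemma \ref{LemFormula}}

Step 1. The formula.

The function $R:=\max\{0,h-k+1\}$ is a competitor for $h_{\wh\BX_{N,k-1},\wh\BX_{N,k}}$. It thus
suffices to show that every competitor $u$ satisfies $u\leq R$. On $\{h<k-1\}$ we have $u\leq0=R$.
To treat the remaining points, fix $\eps>0$. By Lemma \ref{LemGlue} with $p=h$, $r=k-1$, $s=k$, the
function
$$
v:=\begin{cases}\max\{h,\ u+k-1-\eps\} & \text{on }\{k-1\leq h<k\},\\
h & \text{elsewhere}\end{cases}
$$
is plurisubharmonic on $\BD$. Moreover, $v=h$ on $\wh\BX_{N,k-1}$. For $k\geq2$ this holds by
definition, and for $k=1$ it holds because $u\leq0=h$ on $\BA$. Now Remark \ref{RemBasic}(\ref{Ra})
shows that on $\EX_\alpha$
$$
v=h\leq|\alpha|\ \text{ if }|\alpha|\leq k-1,\qquad
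v\leq\max\{h,k\}\leq|\alpha|\ \text{ if }|\alpha|\geq k.
$$
By Remark \ref{RemBasic}(\ref{Rb}), $v\leq h$ on $\BD$. Thus $u\leq h-k+1+\eps$ on
$\{k-1\leq h<k\}$, and we let $\eps\searrow0$.

\medskip

Step 2. Connectedness.

If a component of $\wh\BX_{N,k}$ missed $\wh\BX_{N,k-1}$, its characteristic function would be a
competitor. This is impossible by Step 1, since $R<1$. By induction on $k$, every component of
$\wh\BX_{N,k}$ therefore meets $\BA$. Any two points of $\BA$ can be joined by a path in
$\BX_{N,1}\subset\wh\BX_{N,k}$, moving one coordinate at a time. So there is only one
component. \qed

\begin{Remark}\label{RemAnnulus}
The annulus formula is not used in this paper, but it follows in the same way. Let $D$ be any
relatively compact subdomain of a Riemann domain, let $A\subset D$ be non-pluripolar, and put
$p:=h^\ast_{A,D}$. The formula reads
$$
h^\ast_{\{p<r\},\{p<s\}}=\max\Big\{0,\frac{p-r}{s-r}\Big\}\quad\text{on }\{p<s\},\qquad 0<r<s\leq1.
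$$
The right-hand side is a competitor. Given any competitor $u$, apply Lemma \ref{LemGlue} to
$r+(s-r)u-\eps$. We get $v\in\PSH(D)$ with $v\leq1$ and $v=0$ on $A_0:=A\cap\{p=0\}$. It is standard
that $A\setminus A_0$ is pluripolar and hence $h^\ast_{A_0,D}=p$
(cf.~\cite[Chapter 3]{JarPfl2011}). So $v\leq p$, which gives $r+(s-r)u-\eps\leq p$ on
$\{r\leq p<s\}$. Letting $\eps\searrow0$ proves the formula.
\end{Remark}

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

Step 1. Every $f\in\CO_s(\BX_{N,k})$ extends holomorphically to $\wh\BX_{N,k}$.

We argue by induction on $N$. For $k=N$, and in particular for $N=1$, the function $f$ is already
holomorphic on $\BD$. Let $1\leq k\leq N-1$. Then
$$
\BX_{N,k}=(\BX_{N-1,k-1}\times D_N)\cup(\BX_{N-1,k}\times A_N).
$$
Put $B:=\wh\BX_{N-1,k-1}$ and $G:=\wh\BX_{N-1,k}$. By Lemma \ref{LemFormula}, $G$ is a connected
Riemann domain. Its subset $B$ is a subdomain if $k\geq2$ and equals $\BA'$ if $k=1$. In both cases
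$B$ is locally pluriregular.

We first extend $f$ from $\BX_{N-1,k-1}\times D_N$ to a function $F_0$ on $B\times D_N$ that is
holomorphic in the last variable. If $k=1$, take $F_0:=f$. If $k\geq2$, then
$f(\cdot,w)\in\CO_s(\BX_{N-1,k-1})$ for each $w\in D_N$, and the inductive hypothesis provides an
extension $F_0(\cdot,w)\in\CO(B)$. For $a'\in\BA'$ the function $F_0(a',\cdot)=f(a',\cdot)$ is
holomorphic on $D_N$. So $F_0$ is separately holomorphic on the cross of the pairs $(\BA',B)$ and
$(D_N,D_N)$. This cross is all of $B\times D_N$, and Theorem \ref{ThmClassical} gives
$F_0\in\CO(B\times D_N)$. (This special case of Theorem \ref{ThmClassical} is Terada's theorem.)

Next, for $w\in A_N$ we have $f(\cdot,w)\in\CO_s(\BX_{N-1,k})$, and the inductive hypothesis provides
an extension $F_1(\cdot,w)\in\CO(G)$. It agrees with $F_0(\cdot,w)$ on $\BA'$, hence on $B$ (by
Remark \ref{RemBasic}(\ref{Rd}) if $k\geq2$). Together, $F_0$ and $F_1$ form a separately holomorphic
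extension of $f$ to the cross $(B\times D_N)\cup(G\times A_N)$. By Theorem \ref{ThmClassical} it
extends holomorphically to the hull of this cross, which by Lemma \ref{LemFormula} is
$$
\big\{(z',w)\in G\times D_N:\ \max\{0,h'(z')-k+1\}+h_N(w)<1\big\}.
$$
Since $0\leq h_N<1$, this set equals $\wh\BX_{N,k}$.

\medskip

Step 2. Passage to the envelopes of holomorphy.

Holomorphic functions on $D_j$ factor through $\varphi_j$. Changing one coordinate at a time, we see
that $f(a)=f(b)$ whenever $a,b\in\BA$ and $\varphi(a)=\varphi(b)$. Thus $f=f_0\circ\varphi$ on $\BA$
for some $f_0:\wt\BA\to\CC$.

Let $T$ be a slice of $\wt\BX_{N,k}$, and let $S$ be any slice of $\BX_{N,k}$ obtained by lifting
the fixed coordinates of $T$ to points of the sets $A_j$. The envelope of holomorphy of a product of
Riemann domains is the product of their envelopes \cite[Proposition 1.8.15(b)]{JarPfl2000}. Hence
there is a $g_T\in\CO(T)$ with $g_T\circ\varphi=f$ on $S$. On $T\cap\wt\BA=\varphi(S\cap\BA)$ we have
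$g_T=f_0$, so by Remark \ref{RemBasic}(\ref{Rd}) the function $g_T$ does not depend on $S$.

If two slices $T,T'$ meet, then each factor of $T\cap T'$ is either $\wt D_j$ or a point of
$\wt A_j$. Both $g_T$ and $g_{T'}$ equal $f_0$ on $T\cap T'\cap\wt\BA$, so by the same remark they
agree on $T\cap T'$. The functions $g_T$ therefore define an $\wt f\in\CO_s(\wt\BX_{N,k})$ with
$\wt f\circ\varphi=f$ on $\BX_{N,k}$. Step 1, applied to $\wt f$, gives the required
$\wh f\in\CO(\wh{\wt\BX}_{N,k})$.

\medskip

Step 3. Uniqueness and the supremum.

The condition $\wh f\circ\varphi=f$ prescribes $\wh f$ on $\wt\BA$, and $\wh{\wt\BX}_{N,k}$ is
connected. So $\wh f$ is unique by Remark \ref{RemBasic}(\ref{Rd}).

For the supremum we use the usual argument with omitted values. If
$c\in\CC\setminus f(\BX_{N,k})$, then $g:=1/(f-c)$ belongs to $\CO_s(\BX_{N,k})$, and uniqueness gives
$(\wh f-c)\,\wh g\equiv1$. Thus $\wh f$ omits $c$ too. It follows that
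$\wh f(\wh{\wt\BX}_{N,k})=f(\BX_{N,k})$, and in particular the two suprema coincide. \qed

\end{document}
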